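\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\sg}{\slashed{g}}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\rg}{\mathring{g}}
\newcommand{\rn}{\mathring{\nabla}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\hb}{\underline{h}}
\newcommand{\wb}{\underline{w}}
\newcommand{\Ab}{\underline{A}}
\newcommand{\etab}{\underline{\eta}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cb}{\underline{\mathcal{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
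\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sRic}{\operatorname{Ric}_S}

\title{Naked Singularities for the Einstein Vacuum Equations:\\
A Short Construction of the Exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rodnianski and Shlapentokh-Rothman on the
existence of naked singularity exteriors for the Einstein vacuum equations in $3+1$
dimensions. The twisted past cone of the singularity is written down explicitly. The
whole exterior is then controlled by one energy estimate with one weight, together with
a triangular system of transport equations. No elliptic estimates, renormalized
curvature components or low regularity existence theory are used.
\end{abstract}

\section{Introduction}

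In its original form, Penrose's weak cosmic censorship conjecture~\cite{P} asserts that
an asymptotically flat solution of
\[\Ric(g)=0\]
has no singularity which is visible from infinity. Christodoulou~\cite{C94} found
counterexamples to the analogous statement for the spherically symmetric
Einstein-scalar-field system. Vacuum examples were constructed by Rodnianski and
Shlapentokh-Rothman~\cite{RSR}, who treated the region to the future of the past light
cone of the singularity, and by Shlapentokh-Rothman~\cite{SR1}, who filled in the
interior. The purpose of this paper is to give a short proof of the main theorem
of~\cite{RSR}.

\begin{definition}\label{def:scri}
An outgoing null hypersurface is \emph{asymptotically flat} if, outside a compact set,
it is isometric to the end of a Minkowski light cone. (This is the notion verified
in~\cite[Section 10]{RSR}.) Let $L'$ be a geodesic normal of such a hypersurface with
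affine parameter $v$, and let $\Lb'$ be the null normal to the spheres of constant $v$
with $g(L',\Lb')=-2$. Future null infinity is \emph{incomplete} if there are points
$p_i$ with $v(p_i)\to\infty$ such that the maximal geodesics with initial velocity
$\Lb'(p_i)$ have uniformly bounded affine length.
\end{definition}

\begin{bigtheorem}[{\cite[Theorem 1]{RSR}}]\label{main}
Let $N\ge2$, let $\gamma>0$ be sufficiently small depending on $N$, and let $\epsilon>0$
be sufficiently small depending on $N$ and $\gamma$. There is a vacuum spacetime
$(\mathcal M,g)$ with the following properties.
\begin{enumerate}
\item $\mathcal M=[-\underline v^2,0)\times[0,\infty)\times\Sp$, with $\underline v=1$,
and in the coordinates $(u,\hat v,\theta^A)$
\[g=-2\hat\Omega^2(du\otimes d\hat v+d\hat v\otimes du)
+\sg_{AB}(d\theta^A-b^Adu)\otimes(d\theta^B-b^Bdu).\]
\item The Penrose diagram is a diamond. Its past sides are $\{\hat v=0\}$ and
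$\{u=-1\}$. Its future sides, which do not belong to $\mathcal M$, are $\{u=0\}$ and
$\mathcal I^+$. Its left corner is the singular point $\mathcal O$.
\item With $c=1/16$ we have $g\in C^N(\mathcal M\setminus\{\hat v=0\})$,
$g\in C^{1,c\epsilon^2}(\mathcal M)$ and $(g,\partial_{\hat v}g)\in C^N(\{\hat v=0\})$.
\item The hypersurface $\{u=-1\}$ is asymptotically flat, and $\mathcal I^+$ is
incomplete.
\item There are a constant $\kappa>0$, and a positive function $\tilde\Omega$, a metric
$\tilde{\sg}$ and a $1$-form $\tilde b$ on $\Sp$, such that on $\{\hat v=0\}$
\[\hat\Omega=(-u)^\kappa\tilde\Omega,\qquad \sg_{AB}=u^2\tilde{\sg}_{AB},\qquad
b_A=u\tilde b_A.\]
\item The vector field $S=u\partial_u$ is tangent to $\{\hat v=0\}$ and conformally
Killing along it.
\item On $\{\hat v=0\}$, the Hawking mass $m(u)$ and the shear
$\hat{\underline\chi}={\rm tf}\big((\Lie_{\partial_u}+\Lie_b)\sg\big)$ satisfy
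\[C^{-1}\epsilon^2\le\frac{m(u)}{\sqrt{{\rm Area}(\Sp_{u,0})}}\le C\epsilon^2,\qquad
C^{-1}\frac{\epsilon|a|}{-u}\le|\hat{\underline\chi}|_{\sg}\le C\frac{\epsilon|a|}{-u}.\]
Here $C$ is independent of $\epsilon$, and $a:\Sp\to\mathbb R$ satisfies
${\rm Area}\{|a|\le1/2\}\le4\pi\gamma$.
\end{enumerate}
\end{bigtheorem}

\begin{remark}
Rescaling gives any other value of $\underline v$. Our cone $\{\hat v=0\}$ is
axisymmetric; this is used only in Section~\ref{sec:transport}. We do not address the
further topics raised in the remarks of~\cite{RSR}, such as extension to $\{u=0\}$ or
gluing to an interior.
\end{remark}

\subsection{Comparison with the Original Proof}

The proof in~\cite{RSR} divides the exterior into three regions according to the size of
$v/(-u)$, and runs a different bootstrap argument in each. In the outer two, the weights
and renormalizations are adapted to individual Ricci coefficients and curvature
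components, and elliptic estimates recover lost derivatives. The proof also requires a
change of angular coordinates, a Sobolev theory for degenerate transport equations, and
local existence for impulsive gravitational waves. The same three regions appear in the
recent work of An and Wu~\cite{AW1} on the Einstein-scalar-field system.

Here we write the equations as an autonomous symmetric hyperbolic system with quadratic
nonlinearity, in which all unknowns stay bounded. We estimate every unknown with the
weight $(v/(-u))^{-M}$, throughout the exterior. The absolute constant $M$ is so large
that the signs of the lower order terms are irrelevant. Near $v=0$ this weight is
affordable because we subtract an approximate solution of high order. Near $u=0$ it
allows high derivatives to grow, but at a rate independent of their number, and
interpolation makes the growth harmless. The main new point is that these two devices
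can be served by the same estimate. The explicit cone of Section~\ref{sec:constraint} is
a further simplification.

\subsection{Sources of the Ideas}

Twisted self-similarity, the $\kappa$-constraint equation, the leading order shape of
the shift, and the choice of the outgoing shear are all due to~\cite{RSR}. Twisted formal
expansions of arbitrary finite order, with the constraints recovered from the contracted
Bianchi identity, were constructed by Shlapentokh-Rothman~\cite{SR2}, following
Fefferman and Graham~\cite{FG}. Section~\ref{sec:approx} is a self-contained version of
that construction. Comparison with an approximate solution under a large weight is a
standard Fuchsian device; see Fournodavlos and Luk~\cite{FL}. An and Wu~\cite{AW2} use
approximate solutions of high order in a narrow region along a self-similar cone. The
interpolation between transport estimates and growing high order energies comes from the
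work of Rodnianski and Speck~\cite{RS} and Fournodavlos, Rodnianski and
Speck~\cite{FRS} on Big Bang singularities. The reduction by a parallel frame and the
Bianchi equations goes back to Friedrich~\cite{F}.

We use no result of~\cite{RSR,SR2}. We take as known the structure equations of a
double-null foliation, local existence for smooth characteristic data, and standard
calculus inequalities.

\section{Preliminaries}

\subsection{Equations of the Double-Null Foliation}

We consider metrics
\begin{equation}\label{metric}
g=-4\Omega^2\,dx\,dy+\sg_{AB}(d\theta^A-B^Adx)(d\theta^B-B^Bdx),
\end{equation}
and set $L=\partial_y$, $\Lb=\partial_x+B$. The fields $\Omega^{-2}L$ and
$\Omega^{-2}\Lb$ are geodesic. We use the usual notation~\cite{KN,C09} for the Ricci
coefficients and null Weyl components in the frame $e_4=\Omega^{-1}L$,
$e_3=\Omega^{-1}\Lb$. Symmetric $2$-tensors on the spheres are identified with
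endomorphisms, and a hat denotes the trace-free part. Put
\[H=\Omega\chi=\tfrac12\sg^{-1}\Lie_L\sg,\quad
\Hb=\Omega\underline\chi=\tfrac12\sg^{-1}\Lie_{\Lb}\sg,\quad
w=L\log\Omega,\quad \wb=\Lb\log\Omega .\]
Recall that $\partial_yB=-4\Omega^2\zeta$, $\eta=\zeta+\sn\log\Omega$ and
$\etab=-\zeta+\sn\log\Omega$.

Let $K$ be the Gauss curvature of $\sg$ and let $\sRic$ be the restriction of $\Ric$ to
the spheres. For any metric~\eqref{metric}, eliminating the Weyl tensor from the
structure equations gives
\begin{align}
\Ric(L,L)&=-L\tr H-|H|^2+2w\tr H,\label{R1}\\
\Ric(L,\cdot)&=-\Lie_L\eta+\slashed{\dv}H-\sn\tr H+(\tr H)\etab,\label{R2}\\
\Omega^2\sRic&=\Lie_{\Lb}H+[\Hb,H]+\tfrac12\big((\tr\Hb)H+(\tr H)\Hb\big)
-\Omega^2\big(2\,{\rm sym}\sn\eta+2\eta\otimes\eta-KI\big),\label{R3}\\
\Ric(L,\Lb)+\Omega^2\tr\sRic&=-2L\wb+2\Omega^2\big(K-|\eta|^2+2\eta\cdot\etab\big)
+\tr H\tr\Hb-H\cdot\Hb.\label{R4}
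\end{align}
Exchanging underlined and plain quantities gives the \emph{conjugate} identities.

\subsection{The Reduced System}\label{sec:reduced}

Let $\rg$ be the unit round metric, $\rn$ its connection, and $J$ the rotation by
$\pi/2$. Let $\iota_{x,y}:(T\Sp,\rg)\to(T\Sp,\sg)$ be oriented bundle isometries which
are parallel along $L$. We use $\iota$ to regard the Ricci coefficients and Weyl
components as tensors on the round sphere. The connection induced by $g$ on the bundle
tangent to the spheres becomes $\rn+\mathsf aJ$, where $\mathsf a$ is a spacetime
$1$-form with $\mathsf a(L)=0$. Define
\[E=\Omega\iota,\qquad A=\mathsf a\circ E,\qquad \Ab=\mathsf a(\Lb),\qquad
h=\Omega\eta,\qquad\hb=\Omega\etab,\]
\[(\Psi_0,\dots,\Psi_4)=\Omega^2\big(\alpha,\beta,(\rho,\sigma),\underline\beta,
\underline\alpha\big),\qquad \Psi_{-1}=\Psi_5=0 .\]
Here $E$ is an endomorphism of $T\Sp$, and $B$ remains a vector field on $\Sp$. The
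covariant derivatives along $L$ and $\Lb$, and the operator $\Omega\sn$, become
\[D_4=\partial_y,\qquad D_3=\partial_x+\rn_B+\Ab J,\qquad \rn_E+AJ .\]
Below, $[\Psi_j]$ denotes a linear expression and $*$ a bilinear one, with constant
rotation invariant coefficients.

\begin{lemma}\label{lem:system}
For a vacuum metric,
\begin{align}
D_4E&=E(w-H),& D_4B&=2E(\hb-h),\label{S1}\\
D_4A&=(w-H)A+[\Psi_1]+H*\hb,& D_4\Ab&=[\Psi_2]+h*\hb+(h,\hb)*A,\label{S2}\\
D_4H&=2wH-H^2-\Psi_0,& D_3\Hb&=2\wb\,\Hb-\Hb^2-\Psi_4,\label{S3}\\
D_4h&=wh-H(h-\hb)-\Psi_1,& D_3\hb&=\wb\,\hb-\Hb(\hb-h)+\Psi_3,\label{S4}\\
D_4\wb&=[\Psi_2]-|h|^2+2h\cdot\hb,& D_3w&=[\Psi_2]-|\hb|^2+2h\cdot\hb,\label{S5}
\end{align}
\begin{align}
D_3\Psi_j&=\Sigma_j\rn_E\Psi_{j+1}+\big(j\wb-\tfrac{j+1}2\tr\Hb\big)\Psi_j
+(h,\hb,A)*\Psi_{j+1}+H*\Psi_{j+2},&&0\le j\le3,\label{S6}\\
D_4\Psi_j&=\Sigma_{j-1}^T\rn_E\Psi_{j-1}+\big((4-j)w-\tfrac{5-j}2\tr H\big)\Psi_j
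+(h,\hb,A)*\Psi_{j-1}+\Hb*\Psi_{j-2},&&1\le j\le4.\label{S7}
\end{align}
Here $\Sigma_j\rn_E=\sum_i\Sigma_j^i\rn_{Ee_i}$ for a $\rg$-orthonormal frame $e_i$, the
$\Sigma_j$ are constant and rotation invariant, and $\Sigma_j^T$ is obtained by
transposing each $\Sigma_j^i$.

For a general metric the same equations hold up to an error which is linear in the
components of $\Ric$ and of its covariant derivative in the frame $(L,\Lb,Ee_i)$.
\end{lemma}

\begin{proof}
Equations~\eqref{S1} restate the parallelism of $\iota$ and the formula for
$\partial_yB$. Since $\mathsf a(L)=0$, the form $\Lie_L\mathsf a$ is the contraction with
$L$ of the curvature of the induced connection. By the Gauss equation for a subbundle,
its value on $e_A$ is $\Omega([\beta]+\chi*\etab)$ and its value on $\Lb$ is
$\Omega^2([\sigma]+\eta*\etab)$. Together with~\eqref{S1} this gives~\eqref{S2}.

Equations~\eqref{S3}--\eqref{S5} are the structure equations for $\nabla_4\chi$,
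$\nabla_4\eta$, $\nabla_4\underline\omega$ and their conjugates, multiplied by $\Omega^2$.
Equations~\eqref{S6}--\eqref{S7} are the Bianchi equations multiplied by $\Omega^3$. In
both cases one uses $w=-2\Omega\omega$, $\wb=-2\Omega\underline\omega$ and
$2\Omega\sn\log\Omega=h+\hb$. The angular operators in each Bianchi pair are negative
adjoints of one another, if $\Psi_0$ and $\Psi_4$ carry half the usual inner product.
This is the assertion about $\Sigma_j^T$. Off shell, the curvature tensor differs from the
Weyl tensor by Ricci terms, and the divergence of the Weyl tensor is linear in the
derivative of $\Ric$.
\end{proof}

Collect the unknowns as $U=(X,Y)$, listing $\Psi_1,\Psi_2,\Psi_3$ twice:
\[X=(w,\hb,\Hb,\Psi_0,\dots,\Psi_3),\qquad Y=(E,B,A,\Ab,\wb,h,H,\Psi_1,\dots,\Psi_4).\]
Then Lemma~\ref{lem:system} has the form
\begin{equation}\label{system}
\partial_xX+\rn_BX=\Sigma\rn_EY+Q_X(U),\qquad
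\partial_yY=\Sigma^T\rn_EX+Q_Y(U),
\end{equation}
where $Q=(Q_X,Q_Y)$ is a rotation equivariant polynomial of degree two. The metric is
recovered from $U$ by integrating
\begin{equation}\label{recover}
\partial_y\log\Omega=w,\qquad\partial_y\iota=-\iota H .
\end{equation}

\subsection{The Characteristic Initial Value Problem}

Let $\cR=[0,x_1]\times[y_0,y_1]\times\Sp$, with initial hypersurfaces $\Cc=\{x=0\}$ and
$\Cb=\{y=y_0\}$. \emph{Characteristic data} consist of $(\Omega,\sg)$ on $\Cc$,
$(\Omega,\sg,B)$ on $\Cb$, and $\zeta$ on $\Cc\cap\Cb$. They must agree on $\Cc\cap\Cb$,
and the right side of~\eqref{R1} must vanish on $\Cc$ and that of its conjugate on $\Cb$.

\begin{theorem}[Rendall~\cite{R}, Luk~\cite{L}]\label{thm:local}
Smooth characteristic data are attained by a smooth vacuum metric of the
form~\eqref{metric} on $\cR\cap\{y\le y_0+c'\}$, for some $c'>0$.
\end{theorem}

In~\cite{L} the lapse equals $1$ on the initial hypersurfaces. The form above follows by
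changing the optical functions and the angular coordinates near the compact set $\Cb$.

\section{$\kappa$-Self-Similarity and an Outline of the Proof}

Set
\[x=-\log(-u),\qquad y=\log v,\qquad t=x+y=\log\frac v{-u}.\]
The exterior is $\{x\ge0,\ y\in\mathbb R\}$, and the past cone of the singularity lies at
$y=-\infty$. A metric~\eqref{metric} is \emph{self-similar} if
\[\Omega=e^{-x}\Lambda(t,\theta),\qquad\sg=e^{-2x}G(t,\theta),\qquad B=B(t,\theta).\]
In that case
\begin{equation}\label{selfsim}
H=\tfrac12G^{-1}\partial_tG,\quad \Hb=-I+H+\tfrac12G^{-1}\Lie_BG,\quad
\zeta=-\tfrac14\Lambda^{-2}G\,\partial_tB,
\end{equation}
and the coordinate components of $\Ric$ depend only on $(t,\theta)$.

Minkowski space is the case $\Lambda^2=e^t$, $G=(1+e^t)^2\rg$, $B=0$. We call its unknowns
$U_*$. Their nonzero entries are
\begin{equation}\label{mink}
w_*=\frac12,\quad\wb_*=-\frac12,\quad E_*=\frac{e^{t/2}}{1+e^t}I,\quad
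H_*=\frac{e^t}{1+e^t}I,\quad\Hb_*=-\frac1{1+e^t}I .
\end{equation}
Thus $U_*$ is bounded, rotation invariant and $\rn$-parallel.

The \emph{$\kappa$-self-similar} metrics we need satisfy, as $t\to-\infty$,
\[G\to\rg,\qquad B\to B_0,\qquad\Lambda^2\sim\Lambda_0^2:=e^{(1-2\kappa)t+2\phi_0},\]
for a vector field $B_0$ and a function $\phi_0$ on $\Sp$. We write
\[\Pi=\tfrac12\rg^{-1}\Lie_{B_0}\rg,\qquad\varpi=-2\kappa+2B_0\phi_0,\qquad
\mathcal T=\Lie_{B_0}+[\Pi,\cdot\,].\]
On endomorphisms, $\mathcal T$ is $\rn_{B_0}$ plus the commutator with the antisymmetric
tensor $\Pi-\rn B_0$. It is therefore a metric covariant derivative along $B_0$.

In Section~\ref{sec:transport} we choose $B_0,\phi_0,\kappa$ and the first transversal
derivatives of the metric. In Section~\ref{sec:data} we extend them to a self-similar
approximate solution $\bar g$, and place exact data close to $\bar g$ on large rectangles
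$\cR$. In Section~\ref{sec:boot} we solve on these rectangles with uniform bounds. In
Section~\ref{sec:end} we pass to the limit and prove Theorem~\ref{main}.

\section{Degenerate Transport Equations on $\Sp$}\label{sec:transport}

Our objects depend on $\epsilon$. Some have only finitely many derivatives, but their
number tends to infinity as $\epsilon\to0$. Accordingly, $O(\epsilon^n)$ refers to every
$C^j$ norm, with $\epsilon$ small depending on $j$. In Sections~\ref{sec:transport}
and~\ref{sec:data}, constants may depend on $\gamma$.

\begin{definition}
A family $F_\epsilon(t,\theta)$ of tensors on $(-\infty,1]\times\Sp$ lies in $\cA^n$ if
the following holds for every $j$ and every $n'<n$: for small $\epsilon$, all derivatives
of order at most $j$ are bounded by $Ce^{n't}$, with $C$ independent of $\epsilon$. We
write $F\to0$ for local convergence of each derivative as $\epsilon\to0$.
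\end{definition}

We have $\cA^n\cA^{n'}\subset\cA^{n+n'}$. If $F\in\cA^n$ and $F\to0$, then the constants
$C$ may be taken to tend to zero, since $n'$ can be increased slightly.

\subsection{Perturbations of the Identity}

\begin{lemma}\label{lem:linear}
Let $\mathcal P=\rn_Z+\mathsf c$, where the vector field $Z$ and the operator
$\mathsf c$ of order zero are $O(\epsilon)$ and independent of $t$.
\begin{enumerate}
\item[(a)] For $l\in\{1,2\}$, the equation $(\mathcal P-l)\psi=F$ has a solution with
$\|\psi\|_{C^j}\le C_j\|F\|_{C^j}$.
\item[(b)] For $l\in\{0,1\}$, $n>l$ and $F\in\cA^n$, the equation
$(\partial_t+\mathcal P-l)\psi=F$ has a solution in $\cA^n$.
\item[(c)] If $F=O(\epsilon)$ is independent of $t$, then the solution of
$(\partial_t+\mathcal P)\psi=F$, $\psi|_{t=0}=0$, lies in $\cA^0$.
\end{enumerate}
In each case $\psi\to0$ if $F\to0$.
\end{lemma}

\begin{proof}
The commutator $[\rn^j,\mathcal P]$ has order $j$ and coefficients $O(\epsilon)$. Hence
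Gr\"onwall's inequality along the flow of $Z$ gives
$\|e^{\tau\mathcal P}\|_{C^j\to C^j}\le C_je^{C_j\epsilon|\tau|}$. The three solutions are
\[-\int_0^\infty e^{\tau(\mathcal P-l)}F\,d\tau,\qquad
\int_0^\infty e^{-\tau(\mathcal P-l)}F(t-\tau)\,d\tau,\qquad
\int_0^te^{-\tau\mathcal P}F\,d\tau.\qedhere\]
\end{proof}

\subsection{The $\kappa$-Constraint Equation}\label{sec:constraint}

At $t=-\infty$ we will have $\Hb=-I+\Pi$ and $2\wb=-1+\varpi$. The conjugate
of~\eqref{R1} then vanishes exactly when
\begin{equation}\label{constraint}
-\varpi=\frac{B_0\tr\Pi+|\hat\Pi|^2}{2-\tr\Pi}-\frac12\tr\Pi .
\end{equation}
Write $\rg=(1-s^2)^{-1}ds^2+(1-s^2)d\varphi^2$ with $s\in[-1,1]$, and define
\[a(s)=\frac{1-s^2}{1-s^2+\gamma},\qquad\mu=\int_0^1a^2\,ds,\qquad
f(s)=\int_0^s(a^2-\mu),\qquad\ell(s)=\int_0^s\frac{\sqrt2\,a}{1-s'^2}\,ds'.\]
All three functions are smooth on $[-1,1]$. The function $f$ is odd and strictly concave
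on $[0,1]$, with $f(1)=0$. So $sf\ge0$, and the zeros of $f$ are $0,\pm1$ and are simple.
Also $f'\le1-\mu$. Since $\mu\to1$ as $\gamma\to0$, we may fix $\gamma$ so small that
\begin{equation}\label{gamma}
(N+1)(1-\mu)\le\mu/8 .
\end{equation}
In particular $\mu\ge1/2$. Set
\[\kappa=\tfrac14\mu\epsilon^2,\qquad
B_0=\epsilon\nu\,\ell(s)\partial_\varphi+\epsilon^2f(s)\partial_s .\]

\begin{proposition}\label{prop:cone}
There are a constant $\nu=1+O(\epsilon^2)$ and a smooth function
$\phi_0(s)=O(\epsilon^2)$ for which~\eqref{constraint} holds. Moreover
$\varpi=-2\kappa+O(\epsilon^4)$ and $\frac12\epsilon a\le|\hat\Pi|\le2\epsilon a$.
\end{proposition}

\begin{proof}
A direct computation gives
\[\tr\Pi=\epsilon^2f',\qquad|\hat\Pi|^2=\epsilon^2\nu^2a^2+2\epsilon^4d^2,\qquad
d:=\frac{f'}2+\frac{sf}{1-s^2}.\]
The function $d$ is smooth and even, and it vanishes at $\pm1$. Hence $|d|\le Ca$. The
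right side $F(s)$ of~\eqref{constraint} is smooth and even, and
\[F=2\kappa+\tfrac12\epsilon^2(\nu^2-1)a^2+O(\epsilon^4),\qquad F(\pm1)=2\kappa .\]
Since $F(0)$ is affine in $\nu^2$, we can choose $\nu=1+O(\epsilon^2)$ so that
$F(0)=2\kappa$. Now $2\kappa-F=O(\epsilon^4)$ vanishes at every zero of $f$. It remains
to set $\phi_0'=(2\kappa-F)/(2\epsilon^2f)$ and $\phi_0(0)=0$.
\end{proof}

\subsection{The $\kappa$-Singular Equation}

The leading terms of $\eta$ and $H$ will be $\eta_0$ and
$\Lambda_0^2(\frac12\xi_0I+\Theta)$, with $\Theta(t,\theta)$ symmetric and trace-free.
Using Lemma~\ref{lem:linear}(a) and (c), we solve successively
\begin{align}
(\Lie_{B_0}+\tr\Pi-2)\eta_0&=\rn\varpi-\dv\Pi+\rn\tr\Pi,\label{eta0}\\
(B_0+\varpi+\tr\Pi-1)\xi_0&=2\dv\eta_0+2|\eta_0|^2-2,\label{xi0}\\
(\partial_t+\mathcal T+\varpi+\tfrac12\tr\Pi)\Theta
&=\big(2\,{\rm sym}\rn\eta_0+2\eta_0\otimes\eta_0\big)^\wedge-\tfrac12\xi_0\hat\Pi,
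\qquad\Theta|_{t=0}=0.\label{Theta}
\end{align}
The solutions are axisymmetric, and
\[\eta_0=O(\epsilon),\qquad\xi_0=2+O(\epsilon),\qquad\Theta\in\cA^0,\qquad\Theta\to0 .\]
These facts suffice for global existence. The next lemma is needed only for the
regularity at $\hat v=0$.

\begin{lemma}\label{lem:Theta}
For $t\le0$ we have $\|\partial_t\Theta\|_{C^N}\le C_\epsilon e^{\kappa t/2}$.
\end{lemma}

\begin{proof}
Let $\mathsf n=\rn s+iJ\rn s$ and write
$\partial_t\Theta={\rm Re}\big(\vartheta(t,s)\,\mathsf n\otimes\mathsf n\big)$. Then
$\vartheta(0,\cdot)\in C^N([-1,1])$. Indeed, along a geodesic through a pole, the complex
component of an axisymmetric trace-free tensor is an even function vanishing at the pole,
and an even $C^{2N+2}$ function of $r$ is a $C^{N+1}$ function of $r^2$~\cite{W}.

The tensor $\partial_t\Theta$ solves the homogeneous form of~\eqref{Theta}. Since
$\mathcal T$ is metric and $|\rn s|^2=1-s^2$, this reads
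\[\partial_t\vartheta+\epsilon^2f\partial_s\vartheta+(c_1+ic_2)\vartheta=0,\qquad
c_1=\varpi+\tfrac12\epsilon^2f'-\frac{2\epsilon^2sf}{1-s^2},\]
with $c_2(s)$ real and smooth. The function $\partial_s^j\vartheta$ solves the same
equation with $c_1$ replaced by $c_1+j\epsilon^2f'$ and with a source linear in lower
derivatives. For $j\le N$, the inequality $sf\ge0$ and~\eqref{gamma} give
\[c_1+j\epsilon^2f'\le-2\kappa+O(\epsilon^4)+(N+1)(1-\mu)\epsilon^2\le-\kappa .\]
The flow of $f\partial_s$ preserves $[-1,1]$. Integrating backwards from $t=0$, we obtain
$|\partial_s^j\vartheta|\le C_\epsilon(1+|t|)^je^{\kappa t}$ by induction on $j$.
\end{proof}

\section{Setting up the Characteristic Initial Data}\label{sec:data}

\subsection{The Approximate Solution}\label{sec:approx}

Let $\lambda(t)=(1+e^t)^{1/8}$.

\begin{proposition}\label{prop:approx}
For every $n_0$ there is a family of self-similar metrics $\bar g$, with frames
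$\bar\iota$ and unknowns $\bar U$, such that:
\begin{enumerate}
\item[(i)] $\bar g$ is the Minkowski metric for $t\ge1/2$, and $\Ric(\bar g)\in\cA^{n_0}$,
$\Ric(\bar g)\to0$.
\item[(ii)] $\tr\bar H>0$ and $1/\tr\bar H\in\cA^{-1}$. As $\epsilon\to0$,
$\lambda(\bar U-U_*)$ and each of its derivatives tend to zero uniformly on
$\mathbb R\times\Sp$.
\item[(iii)] $\tr\bar H=\Lambda_0^2\xi_0+\cA^2$. Each
$F\in\{G-\rg,\ B-B_0,\ \log(\Lambda/\Lambda_0)\}$ lies in $\cA^1$ and satisfies
\begin{equation}\label{holder}
\big\|\partial_t\big(e^{-(1-2\kappa)t}\partial_tF\big)\big\|_{C^N}
\le C_\epsilon e^{\kappa t/2},\qquad t\le0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the first approximation.} Let $\Lambda=\Lambda_0$ and
\begin{equation}\label{first}
G=(1+e^{2t})\rg+\int_{-\infty}^t\Lambda_0^2(\xi_0\rg+2\Theta)\,dt',\qquad
B=B_0-4\int_{-\infty}^t\Lambda_0^2(\eta_0-\rn\phi_0)\,dt'.
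\end{equation}
This converges to the Minkowski metric, and $\Lambda_0^{\pm2}\in\cA^{\pm1}$. Call a family
\emph{admissible} if it converges to the Minkowski metric and differs from this one by
$\cA^2$ in $G$ and $B$, and by $\cA^1$ in $\log\Lambda$. For an admissible family,
\eqref{selfsim} gives
\begin{equation}\label{leading}
\begin{gathered}
H=\Lambda_0^2(\tfrac12\xi_0I+\Theta)+\cA^2,\qquad\Hb=-I+\Pi+\cA^1,\qquad
\eta=\eta_0+\cA^1,\\
2w=1-2\kappa+\cA^1,\qquad2\wb=-1+\varpi+\cA^1 .
\end{gathered}
\end{equation}
Insert these into the conjugates of~\eqref{R1} and~\eqref{R2}, and into~\eqref{R3}. The
leading terms cancel by~\eqref{constraint}, by~\eqref{eta0}, and
by~\eqref{xi0}--\eqref{Theta} respectively. Hence
\begin{equation}\label{start}
\Ric(\Lb,\Lb),\ \Ric(\Lb,\cdot)\in\cA^1,\qquad\Omega^2\sRic\in\cA^2 .
\end{equation}
Define
\[\cE_1=\Ric(L,\cdot),\quad\cE_2=\Ric(L,L),\quad\cE_3=\Omega^2\widehat{\sRic},\quad
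\cE_4=\Ric(L,\Lb)+\Omega^2\tr\sRic .\]
By~\eqref{R1}--\eqref{R4} and~\eqref{leading}, $\cE_1,\cE_4\in\cA^1$ and
$\cE_2,\cE_3\in\cA^2$.

\emph{Step 2: corrections.} We construct, for each $n\ge1$, an admissible family with
\begin{equation}\label{stage}
\cE_1\in\cA^n,\qquad\cE_2,\cE_3,\cE_4\in\cA^{n+1}.
\end{equation}
Consider four kinds of increments in $\cA^n$, with $n\ge2$ for the first three. In the
third, $\dot\Gamma$ is symmetric and $\rg$-trace-free.
\[\begin{array}{lll}
(1)\ \ B\mapsto B+\dot B&\text{changes }\cE_1\text{ by}&
\tfrac14\partial_t(\Lambda_0^{-2}\partial_t\dot B)+\cA^n,\\[2pt]
(2)\ \ G\mapsto G+\dot\psi\rg&\text{changes }\cE_2\text{ by}&
-(\partial_t+2\kappa-1)\partial_t\dot\psi+\cA^{n+1},\\[2pt]
(3)\ \ G\mapsto G+2\dot\Gamma&\text{changes }\cE_3\text{ by}&
(\partial_t+\mathcal T+\tfrac12\tr\Pi-1)\partial_t\dot\Gamma+\cA^{n+1},\\[2pt]
(4)\ \ \Lambda\mapsto e^{\dot\phi}\Lambda&\text{changes }\cE_4\text{ by}&
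-2(\partial_t+B_0)\partial_t\dot\phi+\cA^{n+1}.
\end{array}\]
To see this, use~\eqref{R1}--\eqref{R4}, the fact that $H,\Lambda^2\in\cA^1$, and the
following consequences of~\eqref{selfsim}. Increment (1) leaves $H$ and $w$ unchanged,
and changes $\eta$ and $-\etab$ by $-\frac14\Lambda_0^{-2}\partial_t\dot B+\cA^n$.
Increments (2) and (3) change $H$ by $\frac12\partial_t\dot\psi\,I+\cA^{n+1}$ and
$\partial_t\dot\Gamma+\cA^{n+1}$ respectively. Increment (4) leaves $H$ and $\Hb$
unchanged. All other changes in $w,\wb,\Hb,\eta,\etab$ and $G$ lie in $\cA^n$.

The same observations give the side effects. Every increment changes $\cE_2,\cE_3,\cE_4$
by $\cA^n$. Increments (2)--(4) change $\cE_1$ by $\cA^n$. Increments (3) and (4) change
$\cE_2$ by $\cA^{n+1}$, and (4) changes $\cE_3$ by $\cA^{n+1}$. So no increment spoils a
gain made by an earlier one.

Lemma~\ref{lem:linear}(b), followed by integration from $t=-\infty$, solves for each
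increment so as to cancel the current $\cE_i$. (For (3), note that $\cE_3$ is
$\rg$-symmetric modulo $\cA^{n+1}$.) The increments tend to zero with $\epsilon$ because
the $\cE_i$ do. Applying (4) with $n=1$ gives~\eqref{stage} for $n=1$. Applying
(1), (2), (3), (4) in order passes from $n-1$ to $n$.

\emph{Step 3: the remaining components.} Let $p=\tr\sRic$, $q=\Ric(\Lb,\cdot)$ and
$q'=\Ric(\Lb,\Lb)$, evaluated at $x=0$. They lie in $\cA^1$ by~\eqref{start}. The Einstein
tensor has $(e_3,e_4)$ component $p$, and its trace on the spheres is
$\Omega^{-2}\cE_4-p$. Its divergence vanishes. Modulo terms linear in the $\cE_i$ and
their first derivatives, with coefficients in $\cA^{-1}$, the components of this identity
along $L$, the spheres and $\Lb$ are
\[\partial_tp=0,\qquad\partial_tq+(\tr H)q=\mathcal P_1(p),\qquad
\partial_tq'+(\tr H)q'=\mathcal P_2(p,q).\]
Here $\mathcal P_1,\mathcal P_2$ are linear first order operators with coefficients in
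$\cA^0$. Since $\tr H\in\cA^1$ and $p,q,q'$ vanish at $t=-\infty$, successive integration
gives $p,q,q'\in\cA^{n-1}$. Take $n=n_0+2$. Finally, interpolate
$(\log\Lambda,G,B)$ to the Minkowski values with a cutoff in $0\le t\le1/2$. This
proves~(i).

\emph{Step 4: properties} (ii) \emph{and} (iii). The claims on $\tr\bar H$ follow
from~\eqref{leading} for very negative $t$, and from convergence to Minkowski space
elsewhere. Let $\bar\iota$ be the frame parallel along $L$ with $e^{-x}\bar\iota\to I$ as
$t\to-\infty$. Then $e^{-x}\bar\iota=I+\cA^1$, and $\bar U$ depends only on $(t,\theta)$.

By~\eqref{leading}, each entry of $\bar U$ is a bounded $t$-independent tensor plus an
element of $\cA^{1/2}$. For the $\Psi_j$ this follows from the structure equations, which
express them polynomially through the other entries and their derivatives. Local
convergence to $U_*$ is therefore uniform on $\{t\le1\}$. For $t\ge1$, $\bar\iota$ is the
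Minkowski frame rotated by a small angle depending only on $\theta$. There
$\bar U-U_*$ has only $E$ and $A$ entries, of size $o(1)e^{-t/2}$. This proves~(ii).

Terms in $\cA^2$ satisfy~\eqref{holder}. So do the expressions~\eqref{first}, by
Lemma~\ref{lem:Theta}. It remains to consider the first lapse increment. For the metric
of Step 1, \eqref{R4} gives $\cE_4=\Lambda_0^2(F_0-\hat\Pi\cdot\Theta)+\cA^2$ with $F_0$
independent of $t$. By the formula in Lemma~\ref{lem:linear}(b),
\[\partial_t\big(e^{-(1-2\kappa)t}\partial_t\dot\phi\big)
=-\frac12\int_0^\infty e^{-(1-2\kappa)\tau}e^{-\tau B_0}
\Big(e^{2\phi_0}\hat\Pi\cdot\partial_t\Theta(t-\tau)\Big)d\tau+\cA^1,\]
and Lemma~\ref{lem:Theta} applies again.
\end{proof}

\subsection{Exact Data on a Rectangle}

Let integers $M\ge3$ and $k$, and a number $\delta_1>0$, be given. They will be fixed in
Section~\ref{sec:boot}. Take $n_0=M+4$ in Proposition~\ref{prop:approx}, and let
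$\mathcal Z$ be the error with which $\bar U$ solves~\eqref{system}. By
Lemma~\ref{lem:system}, for $\epsilon$ small,
\begin{equation}\label{error}
\lambda\|\bar U-U_*\|_{C^{k+1}}\le\delta_1,\qquad
\|\mathcal Z\|_{C^k}\le\delta_1e^{(M+1)t},\qquad\mathcal Z=0\ \text{ for }t\ge1 .
\end{equation}
On a compact rectangle $\cR$ we may assume that $\bar g$ and $\bar\iota$ are smooth.
Indeed, a sufficiently slight mollification, with the frame again propagated parallel
along $L$, keeps $\bar g$ Minkowskian for $t\ge1$ and preserves the finitely many bounds
we use. We let the mollification tend to zero as $\cR$ grows.

\begin{lemma}\label{lem:data}
Let $\epsilon$ be small. Given $x_1,y_1>1$, for every sufficiently negative $y_0<-x_1$
there are smooth characteristic data on $\cR$ with the following property. For any
solution attaining them, with $\iota=\bar\iota$ on $\Cb$, the difference $V=U-\bar U$
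satisfies:
\begin{enumerate}
\item[(a)] On $\Cb$, $V$ and its tangential derivatives up to order $k$ are bounded by
$\delta_1e^{(M+1)t}$.
\item[(b)] On $\Cc$, $V_X$ and its tangential derivatives up to order $k$ are bounded by
$\delta_1e^{(M+1)\min(t,0)}$.
\item[(c)] On $\Cc\cap\{y\ge1\}$ we have $\sg=(1+e^y)^2\rg$, $w=\frac12$, $\Psi_0=0$,
$e^{-y}\Omega^2\le2$, and $|\hb|+|\Hb|\le4e^{-y/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sg$ from $\bar g$ on both hypersurfaces, $B$ from $\bar g$ on $\Cb$, and
$\Omega,\zeta$ from $\bar g$ on $\Cc\cap\Cb$. Then $H=\bar H$ on $\Cc$ and
$\Hb=\bar{\Hb}$ on $\Cb$. By~\eqref{R1} and its conjugate, the two constraints become
\[L\log\frac\Omega{\bar\Omega}=-\frac{\Ric(\bar g)(L,L)}{2\tr\bar H}\ \text{ on }\Cc,
\qquad
\Lb\log\frac\Omega{\bar\Omega}=-\frac{\Ric(\bar g)(\Lb,\Lb)}{2\tr\bar{\Hb}}\ \text{ on }\Cb.\]
These define $\Omega$. Note that $\tr\bar{\Hb}\le-1/2$ on $\Cb$, where $t\le0$.

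\emph{On $\Cc$.} Write $o(1)$ for a bound which tends to zero with $\epsilon$, uniformly
in $\cR$. With all derivatives, $\log(\Omega/\bar\Omega)=o(1)e^{(M+2)\min(y,0)}$, and this
function is independent of $y$ for $y\ge1$. Since $\etab=2\sn\log\Omega-\eta$,
equation~\eqref{R2} is a linear ODE for $\eta$. The conjugate of~\eqref{R3} is then a
linear ODE for $\Hb$. Subtract the corresponding equations for $\bar g$. The differences
vanish at $y_0$, and the coefficients are integrable on $\{y\le1\}$. So
$\eta-\bar\eta$ and $\Hb-\bar{\Hb}$ are $o(1)e^{(M+2)y}$ there.

For $y\ge1$, put $\varsigma=e^y/(1+e^y)>0.7$. The equations for the differences become
\[(\partial_y+2\varsigma)(\eta-\bar\eta)=o(1),\qquad
(\partial_y+\varsigma)(\Hb-\bar{\Hb})+\tfrac12\varsigma\tr(\Hb-\bar{\Hb})I=o(1)e^{-y},\]
where $\eta$ is measured as a $1$-form on $(\Sp,\rg)$. Thus $\hb-\bar{\hb}$ and
$\Hb-\bar{\Hb}$ are $o(1)e^{-y/2}$.

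The Gauss, Codazzi and $\operatorname{curl}\eta$ equations express $\Psi_1,\Psi_2,\Psi_3$
polynomially through $\Omega^2K$, $E$, $A$, $H$, $\Hb$, $h$, $\hb$ and their angular
derivatives. Equation~\eqref{S3} gives $\Psi_0$. For $\bar g$ the same formulas hold up
to Ricci terms. As $\iota=\bar\iota$ on $\Cc$, this proves (b) and (c).

\emph{On $\Cb$.} Here $E,A,\Ab$ are determined by $\iota$, $\sg$, $B$ and $\Omega$. The
conjugate of~\eqref{R2} determines $\etab$, and then~\eqref{R3} determines $H$, by linear
transport from $\Cc\cap\Cb$. We obtain $\Psi_1,\dots,\Psi_4$ as above. Finally $w$ and
$\Psi_0$ solve the linear transport equations~\eqref{S5} and~\eqref{S6}. All coefficients
are bounded independently of $y_0$. Gr\"onwall's inequality bounds $V$ and its
tangential derivatives by $C(x_1)e^{(M+2)y_0}$. This gives (a) once $y_0$ is sufficiently
negative.
\end{proof}

\section{The Bootstrap Argument}\label{sec:boot}

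In this section $C$ and $C_0$ are absolute constants, and $C_k$ depends only on $k$. The
parameters are chosen in the order
\[C_0,\qquad M=C_0+3,\qquad k=20(M+1)+2N+5,\qquad\delta,\qquad T,\qquad\delta_1,\qquad
\epsilon .\]
The integer $C_0$ comes from Lemma~\ref{lem:energy}. Each of $\delta,T^{-1},\delta_1,
\epsilon$ is small in terms of its predecessors.

\subsection{Norms}

Let $O_1,O_2,O_3$ be the rotation fields of $\Sp$. For a tensor on a sphere put
\[\|F\|_j^2=\sum_{|I|\le j}\|\Lie_O^IF\|_{L^2(\rg)}^2 ,\]
which is equivalent to the $H^j$ norm. The operators $\Lie_O$ commute with $\rn$,
$\Sigma$ and the linearization $Q'(U_*)$, and they annihilate $U_*$. We use the Moser
inequalities~\cite{T}, for $|I|\le j$:
\begin{equation}\label{moser}
\begin{aligned}
\|F*F'\|_j&\le C_j\big(\|F\|_\infty\|F'\|_j+\|F\|_j\|F'\|_\infty\big),\\
\|[\Lie_O^I,\rn_Z]F\|_{L^2}&\le C_j\big(\|Z\|_{C^1}\|F\|_j+\|Z\|_j\|F\|_{C^1}\big).
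\end{aligned}
\end{equation}
In the norms $\|V\|_j$ and $\|V_Y\|_j$, \emph{the entries $V_E$ and $V_B$ are multiplied
by $\lambda$}. All other norms are unweighted. The bootstrap assumption is that, on every
sphere,
\begin{equation}\label{BA}
\|V\|_\infty+\lambda\|V_E\|_\infty+\|\rn V_E\|_\infty+\|\rn V_B\|_\infty
+\lambda^{-1}\|\rn V\|_\infty\le\delta .
\end{equation}

\begin{proposition}\label{prop:boot}
Suppose that a smooth solution with the data of Lemma~\ref{lem:data}
satisfies~\eqref{BA} on $\cR\cap\{y<y_*\}$. Then it satisfies~\eqref{BA} with $\delta/2$
in place of $\delta$. Moreover, with $t_+=\max(t,0)$,
\begin{equation}\label{high}
\|V\|_{C^{k-3}}\le C_k\delta_1(1+t_+)e^{Mt},
\end{equation}
and $|\Hb|\le Ce^{-t/3}$ for $t\ge T$.
\end{proposition}

\subsection{The Energy Estimate}

\begin{lemma}\label{lem:energy}
Under~\eqref{BA}, with $C_*=C_0+C_k\delta$,
\begin{align}
\partial_x\|V_X\|_k^2+\partial_y\|V_Y\|_k^2&\le C_*\|V\|_k^2+C\|\mathcal Z\|_k^2,
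\label{En1}\\
\partial_x\|V_X\|_{k-1}^2&\le C_*\|V_X\|_{k-1}^2+C_k\|V_Y\|_k^2+C\|\mathcal Z\|_k^2,
\label{En2}\\
\partial_y\|V_Y\|_{k-1}^2&\le C_*\|V_Y\|_{k-1}^2+C_k\|V_X\|_k^2+C\|\mathcal Z\|_k^2.
\label{En3}
\end{align}
The constant $C_0$ does not depend on $k$.
\end{lemma}

\begin{proof}
Subtracting the equations for $\bar U$ from~\eqref{system} gives
\begin{equation}\label{diff}
\begin{aligned}
\partial_xV_X+\rn_BV_X-\Sigma\rn_EV_Y
&=Q_X(U)-Q_X(\bar U)-\rn_{V_B}\bar X+\Sigma\rn_{V_E}\bar Y-\mathcal Z_X,\\
\partial_yV_Y-\Sigma^T\rn_EV_X
&=Q_Y(U)-Q_Y(\bar U)+\Sigma^T\rn_{V_E}\bar X-\mathcal Z_Y .
\end{aligned}
\end{equation}
Let $j\in\{k-1,k\}$, apply $\Lie_O^I$ with $|I|\le j$, and pair with $\Lie_O^IV$. There
are four kinds of terms.

\emph{Terms of order zero.} We have
\[Q(U)-Q(\bar U)=Q'(U_*)V+(\bar U-U_*)*V+V*V.\]
The first term commutes with $\Lie_O^I$, so its norm is at most $C\|V\|_j$. The other two,
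and the terms containing $\rn\bar U=\rn(\bar U-U_*)$, are bounded by
$C_k\delta\|V\|_j$, by~\eqref{error}, \eqref{moser} and~\eqref{BA}.

\emph{The weighted entries.} The equations for $E$ and $B$ contain no angular
derivatives, and they read
\[\partial_yV_E=V_E(w-H)+\bar E(V_w-V_H),\qquad
\partial_yV_B=2V_E(\hb-h)+2\bar E(V_{\hb}-V_h).\]
Every term contains a factor $V_E$ or $\bar E$. Now $\lambda E_*$ and $\lambda'/\lambda$
are bounded, $\lambda\|V_E\|_\infty\le\delta$, and
$\lambda\|\bar E-E_*\|_{C^k}\le\delta$. So the right sides are still bounded by
$(C+C_k\delta)\|V\|_j$ after multiplication by $\lambda$.

\emph{Commutators.} Write $E=E_*+(\bar E-E_*)+V_E$ and $B=\bar B+V_B$. The operator
$\rn_{E_*}$ commutes with $\Lie_O^I$. The parts $\bar E-E_*$ and $\bar B$ contribute at
most $C_k\delta\|V\|_j$. For $Z\in\{V_E,V_B\}$, \eqref{moser} bounds the commutator by
\[C_k\big(\|Z\|_{C^1}\|V\|_j+\|\lambda Z\|_j\cdot\lambda^{-1}\|V\|_{C^1}\big)
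\le C_k\delta\|V\|_j .\]
This is the only reason for the weight $\lambda$.

\emph{Principal terms.} When the two equations are added, the terms with $\Sigma$ and
$\Sigma^T$ integrate by parts to an expression of order zero with coefficient $\rn E$.
The term $\rn_B$ gives one with coefficient $\dv B$. Both coefficients are at most
$C\delta$.

This proves~\eqref{En1}. For~\eqref{En2} and~\eqref{En3} we take $j=k-1$ and do not add
the equations. Instead we bound the terms with $\Sigma$ directly, using one more
derivative, and apply Young's inequality.
\end{proof}

We take $C_0$ so large that also $|Q'(U)|+1\le C_0$ whenever $|U-U_*|\le1$, and $\delta$
so small that $C_k\delta\le1$. Then $2M>C_*$.

\begin{proof}[Proof of~\eqref{high}]
Multiply~\eqref{En1} by $e^{-2Mt}$ and integrate over $[0,x]\times[y_0,y]$. The term
$C_*\|V\|_k^2$ is absorbed by the derivative of the weight. The initial fluxes are at
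most $C_k\delta_1^2$ by Lemma~\ref{lem:data}. The segment $\{x'+y'=t'\}$ of the rectangle
has $x'$-length at most $t-t'$, so by~\eqref{error} the error contributes at most
\[C_k\delta_1^2\int_{-\infty}^{\min(t,1)}(t-t')e^{2t'}dt'\le C_k\delta_1^2(1+t_+).\]
Therefore
\[\int_{y_0}^ye^{-2M(x+y')}\|V_X(x,y')\|_k^2\,dy'
+\int_0^xe^{-2M(x'+y)}\|V_Y(x',y)\|_k^2\,dx'\le C_k\delta_1^2(1+t_+).\]
Now multiply~\eqref{En2} and~\eqref{En3} by $e^{-2Mt}$, and integrate in $x$ and in $y$
respectively. Their sources are exactly the fluxes just bounded. We obtain
$\|V\|_{k-1}^2\le C_k\delta_1^2(1+t_+)e^{2Mt}$, and Sobolev embedding
gives~\eqref{high}.
\end{proof}

Once $T$ is fixed, we choose $\delta_1$ so small that~\eqref{high} improves~\eqref{BA} for
$t\le T$, and that
\begin{equation}\label{atT}
\|U-U_*\|_{C^1}\le e^{-T}\ \text{ on }\{t=T\},\qquad
\|V\|_{C^{k-3}}\le e^{(M+1)t}\ \text{ for }t\ge T .
\end{equation}

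\subsection{Transport Estimates for $t\ge T$}

We now complete the proof of Proposition~\ref{prop:boot}. By the choice of $k$, the
interpolation inequality
\[\|F\|_{C^1}\le C_k\|F\|_\infty^{1-1/(k-3)}\|F\|_{C^{k-3}}^{1/(k-3)}\]
and~\eqref{atT} give
\begin{equation}\label{interp}
\|\rn U\|_\infty+\|\rn V\|_\infty\le C_ke^{t/20},\qquad
\|\rn V_E\|_\infty\le C_k\|V_E\|_\infty^{19/20}e^{t/20}.
\end{equation}
Order the \emph{decaying} unknowns as
\[U_-=(\Psi_1,\Psi_2,\Psi_3,\Psi_4,\Hb,\hb,h,A).\]
If $e^{-T}\le\delta$, then~\eqref{mink}, \eqref{error} and~\eqref{BA} show that
\begin{equation}\label{near}
|w-\tfrac12|+|\wb+\tfrac12|+|H-I|+|\Psi_0|+|U_-|\le C\delta .
\end{equation}
Both $D_3$ and $D_4$ are metric, and $t$ increases at unit rate along $\Lb$ and $L$.
Followed backwards, an integral curve of $L$ reaches $\{t=T\}$. An integral curve of $\Lb$
reaches $\{t=T\}$ or $\Cc$. Initial values are thus supplied by~\eqref{atT} and
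Lemma~\ref{lem:data}(c).

\emph{The frame.} By~\eqref{S1} and~\eqref{near}, $\partial_yE=(-\frac12+O(\delta))E$.
Hence $|E|\le Ce^{-2t/5}$. By~\eqref{interp}, for $T$ large,
\begin{equation}\label{angular}
|\rn_EU|\le C_ke^{-7t/20}\le e^{-t/3}.
\end{equation}

\emph{The decaying unknowns.} We use~\eqref{S7} for the $\Psi_j$, and
\eqref{S2}--\eqref{S4} for the others. By~\eqref{near} and~\eqref{angular}, up to errors
bounded by $C\delta|U_-|+Ce^{-t/3}$, these equations read
\[D_4\Psi_j=-(3-\tfrac j2)\Psi_j,\qquad D_3\Hb=-\Hb-\Psi_4,\qquad
D_3\hb=-\tfrac12\hb+\Psi_3,\]
\[D_4h=-\tfrac12h+\hb-\Psi_1,\qquad D_4A=-\tfrac12A+[\Psi_1]+I*\hb .\]
This system is triangular in the chosen order, and every diagonal entry is at most
$-1/2$. The initial values are bounded by $Ce^{-t/2}$. Let
$\mathcal N=\sup_{t\ge T}e^{t/3}|U_-|$, which is finite by~\eqref{near}. Integrating the
equations in order gives $\mathcal N\le C(1+\delta\mathcal N)$. Therefore
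\begin{equation}\label{decay}
|U_-|\le Ce^{-t/3}.
\end{equation}

\emph{The remaining unknowns.} In the equations for $B$, $\Ab$, $w$, $\wb$ and $\Psi_0$,
every term on the right side contains an entry of $U_-$ or is bounded
by~\eqref{angular}. For $\Psi_0$ this holds because the coefficient $j\wb$ in~\eqref{S6}
vanishes when $j=0$. The right sides are therefore at most $Ce^{-t/3}$, and
\[|B|+|\Ab|+|w-\tfrac12|+|\wb+\tfrac12|+|\Psi_0|\le Ce^{-T/3}.\]
Equation~\eqref{S3} can be written as
\[\partial_y(H-I)=-(H-I)-(H-I)^2+(2w-1)H-\Psi_0,\]
so also $|H-I|\le Ce^{-T/3}$.

\emph{Conclusion.} We have shown that $\|V\|_\infty\le Ce^{-T/3}$ and
$|V_E|\le Ce^{-2t/5}$. With~\eqref{interp} this gives
\[\lambda\|V_E\|_\infty+\|\rn V_E\|_\infty+\lambda^{-1}\|\rn V\|_\infty\le C_ke^{-T/20}.\]
Finally, differentiate the equation for $B$ in~\eqref{S1}. By~\eqref{interp},
\eqref{decay} and the bound on $E$, we get $|\partial_y\rn B|\le C_ke^{-t/4}$. Hence
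$\|\rn V_B\|_\infty\le C_ke^{-T/4}$. For $T$ large, depending on $k$ and $\delta$, the
left side of~\eqref{BA} is at most $\delta/2$. This proves
Proposition~\ref{prop:boot}.\qed

\subsection{Higher Derivatives and Continuation}

\begin{lemma}\label{lem:deriv}
In the setting of Proposition~\ref{prop:boot}, let $2(i+i')+j\le k-3$. On
$\{x\le\bar x,\ y\le\bar y\}$ we have
$\|\partial_x^i\partial_y^{i'}V\|_{C^j}\le C'e^{My}$, where $C'$ depends on
$\bar x,\bar y$ but not on $\cR$.
\end{lemma}

\begin{proof}
We use induction on $n=i+i'$. The case $n=0$ is~\eqref{high}. If $i\ge1$, the first
equation of~\eqref{diff} expresses $\partial_x^i\partial_y^{i'}V_X$ through quantities
already bounded, at the cost of one angular derivative. If $i'\ge1$, the second does the
same for $\partial_x^i\partial_y^{i'}V_Y$. Only $\partial_y^nV_X$ and $\partial_x^nV_Y$
remain.

Applying $\partial_y^n$ to the first equation gives a linear transport equation along
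$\Lb$ for $\partial_y^nV_X$. Applying $\partial_x^n$ to the second gives a linear ODE in
$y$ for $\partial_x^nV_Y$. Their sources are $O(e^{My})$ by the previous paragraph, at the
cost of a second angular derivative. Their initial values are controlled by
Lemma~\ref{lem:data}. The first is integrated over a bounded interval. The coefficient
matrix of the second has norm at most $C_0<M$ for $t\le0$, so integration from $y_0$
preserves the rate $e^{My}$. Angular derivatives are estimated successively in the same
way.
\end{proof}

\begin{proposition}\label{prop:exist}
The data of Lemma~\ref{lem:data} are attained by a smooth vacuum metric on all of $\cR$,
which satisfies~\eqref{BA}.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:local} and Lemma~\ref{lem:data}(a), there is a smooth solution
satisfying~\eqref{BA} for $y$ near $y_0$. Let $y_*$ be the supremum of the values of $y$
up to which such a solution exists.

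The proof of Lemma~\ref{lem:energy} uses only $C^1$ bounds on $V$. It therefore applies
at every order $j$, with $C_*$ replaced by a constant depending on $j$ and $\cR$.
Repeating the proof of~\eqref{high} with a larger exponent bounds all angular derivatives
of $U$ for $y<y_*$. The proof of Lemma~\ref{lem:deriv} then bounds all derivatives.
By~\eqref{recover}, the metric extends smoothly and nondegenerately to $y=y_*$.

If $y_*<y_1$, apply Theorem~\ref{thm:local} to the data induced on $\{y=y_*\}$ and the
given data on $\Cc$. The two solutions join smoothly, because the transport equations in
Lemmas~\ref{lem:data} and~\ref{lem:deriv} determine $U$ and all its $y$-derivatives on
$\{y=y_*\}$ from the data. By Proposition~\ref{prop:boot} and continuity, \eqref{BA}
persists beyond $y_*$. This is a contradiction.
\end{proof}

\section{Incompleteness of Future Null Infinity, the $(u,\hat v,\theta^A)$ Coordinates,
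and the Hawking Mass}\label{sec:end}

We now prove Theorem~\ref{main}. Apply Proposition~\ref{prop:exist} to rectangles with
$x_1,y_1\to\infty$ and $y_0\to-\infty$. By Lemma~\ref{lem:deriv} and~\eqref{recover}, the
metrics are locally bounded in $C^{N+1}$. A subsequence converges in $C^N_{\rm loc}$ to a
vacuum metric $g$ on $\{x\ge0,\ y\in\mathbb R\}\times\Sp$. It satisfies
Lemma~\ref{lem:data}(c) and the pointwise bounds of Section~\ref{sec:boot} on
$w,\wb,H,\Hb$. Moreover, with all derivatives up to order $N$ and locally uniformly in
$x$,
\begin{equation}\label{close}
\log(\Omega/\bar\Omega),\quad B-\bar B,\quad\sg-\bar{\sg}\ =\ O(e^{My})\qquad
\text{as }y\to-\infty .
\end{equation}

\paragraph{Coordinates and regularity (items 1, 3, 5, 6).} Set
\[u=-e^{-x},\qquad\hat v=\frac{e^{(1-2\kappa)y}}{1-2\kappa},\qquad
z=\frac{e^{(1-2\kappa)t}}{1-2\kappa}=\hat v(-u)^{2\kappa-1}.\]
Then $g$ has the form in item 1, with $b=B/(-u)$ and
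$\hat\Omega^2=\Omega^2e^{x-(1-2\kappa)y}$. For $\bar g$ the components are
\[\hat\Omega=(-u)^\kappa e^{\phi_0}\Lambda/\Lambda_0,\qquad\sg=u^2G,\qquad b=B/(-u).\]
By~\eqref{holder}, each $F$ in Proposition~\ref{prop:approx}(iii) satisfies
$\|\partial_z^2F\|_{C^N}\le C_\epsilon z^{\kappa/2-1}$ near $z=0$. So $F$ extends to
$z=0$ as a $C^{1,\kappa/2}$ function of $z$ with values in $C^N(\Sp)$, and it vanishes
there. Since $M\ge3$, the differences~\eqref{close} extend to $\hat v=0$ as $C^2$
functions vanishing to second order. As $\kappa/2\ge\epsilon^2/16$, this proves item 3.

Item 5 holds with $\tilde\Omega=e^{\phi_0}$, $\tilde{\sg}=\rg$ and
$\tilde b=-\rg(B_0,\cdot)$. The field
$u\partial_u+(1-2\kappa)\hat v\partial_{\hat v}$ is a homothety of $\bar g$, and it equals
$S$ on $\{\hat v=0\}$. There $g$ and $\bar g$ agree to first order, which gives item 6.

\paragraph{The global structure (items 2, 4).} The functions $u,\hat v$ are optical and
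their level sets meet in spheres, so the Penrose diagram is the coordinate rectangle. We
identify its sides. By~\eqref{BA} and~\eqref{error}, $w\ge1/4$ and $\wb\le-1/4$
everywhere.

Along outgoing generators the affine length $\int\Omega^2dy$ is therefore infinite. Also
$\tr H\ge1$ for $t\ge T$, so the area of the spheres tends to infinity. This side is
$\mathcal I^+$. Along incoming generators the affine length $\int\Omega^2dx$ is finite.
For $\hat v>0$, $\tr\Hb$ is integrable in $x$ by~\eqref{decay}, so the area has a positive
limit as $u\to0$. On $\{\hat v=0\}$ the area $4\pi u^2$ tends to zero. This gives the side
$\{u=0\}$ and the point $\mathcal O$.

By Lemma~\ref{lem:data}(c), on $\{u=-1\}$ and for $v=e^y\ge e$ the sections have metric
$(1+v)^2\rg$. So this hypersurface is asymptotically flat. There $e^{-y}\Omega^2$ is
independent of $v$, so $L'=\partial_v$ is geodesic, and $\Lb'=e^y\Omega^{-2}\Lb$. The
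maximal geodesic with initial velocity $\Lb'$ has affine length
\[\int_0^\infty e^{-y}\Omega^2\,dx\le2\int_0^\infty e^{-x/2}dx=4 .\]
Hence $\mathcal I^+$ is incomplete.

\paragraph{The shear and the Hawking mass (item 7).} On $\{\hat v=0\}$ we have
$|\hat{\underline\chi}|_{\sg}=2|\hat\Pi|/(-u)$. The bounds on the shear thus follow from
Proposition~\ref{prop:cone}. The set $\{a\le1/2\}=\{1-s^2\le\gamma\}$ has area at most
$4\pi\gamma$.

The sphere $\Sp_{u,0}$ has area radius $r=-u$, and on it
$\tr\chi\tr\underline\chi=u^{-2}\xi_0(\tr\Pi-2)$. Write $\langle\cdot\rangle$ for the
average over $(\Sp,\rg)$. Then
\[\frac{2m}r=1+\frac1{16\pi}\int_{\Sp_{u,0}}\tr\chi\tr\underline\chi
=1-\tfrac12\langle\xi_0\rangle+\tfrac14\langle\xi_0\tr\Pi\rangle .\]
Since $\tr\Pi=\dv B_0=O(\epsilon^2)$ has average zero and $\xi_0=2+O(\epsilon)$, the last
term is $O(\epsilon^3)$. Averaging~\eqref{xi0} gives
$\langle(1-\varpi)\xi_0\rangle=2-2\langle|\eta_0|^2\rangle$. Using
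$\varpi=-2\kappa+O(\epsilon^4)$, we conclude that
\[\frac{2m}r=2\kappa+\langle|\eta_0|^2\rangle+O(\epsilon^3).\]
As $\epsilon^2/8\le\kappa\le\epsilon^2/4$ and $\eta_0=O(\epsilon)$, the right side is
comparable to $\epsilon^2$. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
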